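\documentclass[fleqn,a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[USenglish]{babel}

\newtheorem{atheorem}{Theorem}
\newtheorem{alemma}{Lemma}
\newtheorem{acorollary}{Corollary}
\theoremstyle{definition}
\newtheorem{adefinition}{Definition}
\newtheorem{aexample}{Example}
\newtheorem{aremark}{Remark}
\newcommand{\blk}{\vartriangleright}
\newcommand{\nblk}{\ntriangleright}

\begin{document}

\title{\textbf{Farsighted Stable Sets outside the Core\\ in Two-Sided Matching and School Choice}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
According to a theorem of Mauleon, Vannetelbosch and Vergote (2011), the farsighted stable sets of a two-sided matching problem are exactly the singleton subsets of the core. We show that this is false: there is a one-to-one problem with a farsighted stable set of twenty matchings, none of them stable. We then characterize the matchings that are farsightedly stable when the market may also contain unrelated agents. A farsightedly stable matching can be Pareto dominated and can contain any prescribed set of mutually acceptable matches, and recognizing one is NP-hard. In school choice with farsighted students and myopic schools, a farsighted stable set can consist entirely of wasteful matchings.
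\end{abstract}

\section{Introduction}\label{S1}

Gale and Shapley (1962) call a matching stable if no student and school would rather be together than keep their assignments. This test is myopic, since the two agents disregard what happens after they deviate. Following Harsanyi (1974) and Chwe (1994), farsighted agents instead judge a move by the matching in which the ensuing sequence of moves ends. A set of matchings is a farsighted stable set if no such sequence connects two of its members, and if from every other matching some such sequence leads into the set.

Atay, Mauleon and Vannetelbosch (2022) bring this concept to school choice. With farsighted students and myopic schools, they prove that the Top Trading Cycles (TTC) matching of Abdulkadiro\u{g}lu and S\"onmez (2003) is on its own a farsighted stable set, while the Deferred Acceptance matching may lie in none. When schools are farsighted as well, their concept is that of Mauleon, Vannetelbosch and Vergote (2011), whose main theorem is the benchmark of this literature. It states that, in one-to-one problems with strict preferences, \emph{a set of matchings is a farsighted stable set if and only if it consists of a single matching in the core}. The ``if'' part says that stable matchings survive farsightedness.\footnote{See Diamantoudi and Xue (2003) for the corresponding result in hedonic games, and Ray and Vohra (2015) for single-payoff farsighted stable sets in coalitional games.} The ``only if'' part says that nothing else does.

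Larger farsighted stable sets have been found outside the classical model. Klaus, Klijn and Walzl (2011) give one in a roommate market, and Atay, Funck, Mauleon and Vannetelbosch (2025) give others in markets with couples.\footnote{Other solution concepts are known to admit matchings outside the core of a two-sided problem. See Ehlers (2007) for myopic stable sets, Herings, Mauleon and Vannetelbosch (2020) for mixed populations of myopic and farsighted agents, and Kimya (2022) for the largest consistent set.} For the classical model, the characterization has to our knowledge stood unchallenged.

Which matchings can farsighted agents sustain? We show that the ``only if'' part of the characterization is false. There is a problem with 48 students and 48 schools in which twenty unstable matchings form a farsighted stable set (Theorem \ref{T1}). The problem consists of twelve copies of a market with four agents on each side, and the claim can be checked by hand from the definitions.

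We then identify what takes the place of the core. Call a set of matchings \emph{deterrent} if, after any blocking deviation from one of its members, some member can be reached that could not be reached before. Every problem has a largest deterrent set. A matching lies in it if and only if it is part of a farsightedly stable matching of a market formed by the given agents and some unrelated ones, with whom no match is acceptable (Theorem \ref{T2}). For $n$ given agents, a fixed group of $O(n\log n)$ unrelated agents is enough, and one farsighted stable set then sustains the whole largest deterrent set.

This set can be very far from the core. Any collection of mutually acceptable matches, including one that gives every agent her last choice, is part of a farsightedly stable matching of a larger problem (Theorem \ref{T3}). Moreover, it is NP-hard to decide whether a matching belongs to a farsighted stable set (Theorem \ref{T4}). So, unless $\mathrm{P}=\mathrm{NP}$, no efficiently checkable condition can repair the characterization.

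Finally, we return to farsighted students and myopic schools. We construct a farsighted stable set in which every matching leaves empty a school that some student ranks first (Theorem \ref{T5}). Farsightedness thus supports the efficient TTC matching, but it does not by itself select efficient matchings.

Section \ref{S2} sets up the model. Section \ref{S3} gives the counterexample and Section \ref{S4} the characterization. Section \ref{S5} draws two consequences, Section \ref{S6} deals with myopic schools, and Section \ref{S7} concludes.

\section{Matching problems}\label{S2}

A (one-to-one) matching problem $\langle I,S,P\rangle$, or $P$ for short, consists of
\begin{itemize}
\item[(\textbf{i})] a finite set $I$ of students,
\item[(\textbf{ii})] a finite set $S$ of schools, each with one seat,
\item[(\textbf{iii})] for each agent $k\in I\cup S$, a strict preference $P_k$ over the agents on the other side and being unmatched.
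\end{itemize}
A partner is acceptable if she is preferred to being unmatched. We describe $P_k$ by listing the acceptable partners from best to worst.

A matching $\mu$ is a set of disjoint student-school pairs. A pair is written $(k,k')$ or $kk'$, in either order. Let $\mu(k)$ be the partner of $k$, with $\mu(k)=k$ if there is none. The matching is individually rational if every matched agent finds her partner acceptable. A pair $(i,s)$ blocks $\mu$ if $s\,P_i\,\mu(i)$ and $i\,P_s\,\mu(s)$. An individually rational matching without blocking pairs is stable. Stable matchings exist (Gale and Shapley, 1962), and they form the core.

We say that a matching $\lambda$ \emph{blocks} $\mu$, and write $\lambda\blk\mu$, if some pair of $\lambda$ blocks $\mu$. No matching blocks itself.

The sum $P\oplus Q$ of two problems with disjoint sets of agents places them side by side, with all partners from the other problem unacceptable. Let $\mu_P$ be the set of pairs of $\mu$ that lie within $P$. If $\mu$ is individually rational in $P\oplus Q$, then $\mu=\mu_P\cup\mu_Q$, and $\lambda\blk\mu$ holds if and only if $\lambda_P\blk\mu_P$ or $\lambda_Q\blk\mu_Q$. We write $Q^K$ for the sum of $K$ copies of $Q$.

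\section{Farsighted Stable Sets outside the Core}\label{S3}

Until Section \ref{S6}, both sides are farsighted, and the definitions are those of Mauleon, Vannetelbosch and Vergote (2011). A coalition $N\subseteq I\cup S$ can enforce $\mu'$ over $\mu$ if it contains both members of each pair in $\mu'\setminus\mu$ and at least one member of each pair in $\mu\setminus\mu'$.

\begin{adefinition}\label{D1}
A farsighted improving path from $\lambda$ to $\mu\neq\lambda$ is a sequence of distinct matchings $\lambda=\mu_0,\ldots,\mu_L=\mu$ such that each $\mu_{l+1}$ can be enforced over $\mu_l$ by a coalition $N_l$ with $\mu_L(k)\,P_k\,\mu_l(k)$ for all $k\in N_l$. The set of end points of the paths from $\lambda$ is $\phi(\lambda)$.
\end{adefinition}

\begin{adefinition}\label{D2}
A set $V$ of matchings is a farsighted stable set if
\begin{itemize}
\item[(\textbf{i})] $\phi(\mu)\cap V=\emptyset$ for all $\mu\in V$ (internal stability),
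\item[(\textbf{ii})] $\phi(\lambda)\cap V\neq\emptyset$ for all $\lambda\notin V$ (external stability).
\end{itemize}
A matching is farsightedly stable if it belongs to some farsighted stable set.
\end{adefinition}

The first lemma is due to Mauleon, Vannetelbosch and Vergote (2011); see also Klaus, Klijn and Walzl (2011). We prove it and the next one so that the counterexample rests on the definitions alone.

\begin{alemma}\label{L1}
Let $\mu$ be individually rational and $\lambda\neq\mu$. Then $\mu\in\phi(\lambda)$ if and only if $\lambda\nblk\mu$.
\end{alemma}

\begin{proof}
Suppose that a pair of $\lambda$ blocks $\mu$. On a path to $\mu$, the first step that dissolves this pair needs one of its members, who strictly prefers her current partner to $\mu$. So there is no path.

If $\lambda\nblk\mu$, then each pair of $\lambda\setminus\mu$ has a member who strictly prefers $\mu$. Let these agents leave their partners one at a time. Then form the pairs of $\mu\setminus\lambda$ one at a time. Their members are unmatched when they move, so they strictly prefer $\mu$.
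\end{proof}

\begin{alemma}\label{L2}
A set $V$ is a farsighted stable set if and only if its members are individually rational and
\begin{itemize}
\item[\textup{(IS)}] $\mu\blk\nu$ for all distinct $\mu,\nu\in V$,
\item[\textup{(ES)}] for every matching $\lambda$ there is $\nu\in V$ with $\lambda\nblk\nu$.
\end{itemize}
\end{alemma}

\begin{proof}
By Lemma \ref{L1}, it is enough to show that the members of a farsighted stable set $V$ are individually rational. Suppose that $\mu\in V$ is not. Obtain $\lambda$ from $\mu$ by deleting every pair in which someone has an unacceptable partner. The deleted pairs block no individually rational matching. Hence $\lambda\in\phi(\mu)$, so $\lambda\notin V$, and there is $\nu\in V\cap\phi(\lambda)$.

An agent who has a new partner in $\nu$ moves somewhere along the path from $\lambda$. At her first move she is unmatched or has her partner in $\lambda$, and she prefers $\nu$ to this. So $\nu$ is individually rational. Lemma \ref{L1} gives $\lambda\nblk\nu$, hence $\mu\nblk\nu$, hence $\nu\in\phi(\mu)$. This contradicts internal stability.
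\end{proof}

In particular, each stable matching forms a farsighted stable set. For a larger set we need matchings that all block one another, although no matching blocks them all. Our building block is a cycle of blocking pairs.\footnote{That blocking pairs can cycle in a two-sided problem goes back to Knuth (1976); see also Tamura (1993).}

\begin{aexample}[The switch]\label{Ex1}
There are eight agents $a_t,b_t$, with $t$ taken modulo 4, and
\[
P_{a_t}=a_{t-1},b_t,a_{t+1},b_{t+2},\qquad P_{b_t}=a_{t+2},b_{t+1},b_{t-1},a_t .
\]
Written out, the preferences are:
\begin{center}
\begin{tabular}{cccc}
\multicolumn{4}{c}{Students}\\ \hline
$P_{a_0}$&$P_{a_2}$&$P_{b_1}$&$P_{b_3}$\\ \hline
$a_3$&$a_1$&$a_3$&$a_1$\\
$b_0$&$b_2$&$b_2$&$b_0$\\
$a_1$&$a_3$&$b_0$&$b_2$\\
$b_2$&$b_0$&$a_1$&$a_3$
\end{tabular}
\qquad
\begin{tabular}{cccc}
\multicolumn{4}{c}{Schools}\\ \hline
$P_{a_1}$&$P_{a_3}$&$P_{b_0}$&$P_{b_2}$\\ \hline
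$a_0$&$a_2$&$a_2$&$a_0$\\
$b_1$&$b_3$&$b_1$&$b_3$\\
$a_2$&$a_0$&$b_3$&$b_1$\\
$b_3$&$b_1$&$a_0$&$a_2$
\end{tabular}
\end{center}
\end{aexample}

Let $e_t$ be the pair $a_ta_{t+1}$, and let
\[
\alpha_0=\{a_0b_2,\ a_2a_1,\ b_1b_0,\ b_3a_3\},\qquad
\sigma_0=\{a_0a_1,\ a_2a_3,\ b_1b_0,\ b_3b_2\}.
\]
Adding $1$ to all indices exchanges the two sides and preserves preferences. Let $\alpha_t$ and $\sigma_t$ be the matchings obtained by adding $t$.

In $\alpha_0$, school $b_2$ has its first choice. Schools $a_3$ and $b_0$ would only prefer $a_2$, who has her first choice. School $a_1$ would prefer $b_1$, who ranks it last, or $a_0$, who does prefer it to $b_2$. So $e_0$ is the only blocking pair. In $\sigma_0$, schools $a_1$ and $a_3$ have their first choices, and each of $b_0$ and $b_2$ would only prefer a student who ranks it last. We obtain three facts.
\begin{itemize}
\item[(\textbf{S1})] The only pair blocking $\alpha_t$ is $e_t$. Since $e_{t+1}\in\alpha_t$, we have $\alpha_t\blk\alpha_{t+1}$.
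\item[(\textbf{S2})] The matchings $\sigma_0$ and $\sigma_1$ are stable. The first contains $e_0,e_2$ and so blocks $\alpha_0,\alpha_2$. The second contains $e_1,e_3$ and so blocks $\alpha_1,\alpha_3$.
\item[(\textbf{S3})] No matching blocks both one of $\alpha_0,\alpha_2$ and one of $\alpha_1,\alpha_3$, because each of $e_0,e_2$ shares an agent with each of $e_1,e_3$.
\end{itemize}
We call $\alpha_0,\alpha_2$ the \emph{even states} of the switch and $\alpha_1,\alpha_3$ its \emph{odd states}.

\begin{atheorem}\label{T1}
Let $B$ be the sum of twelve switches, a problem with 48 students and 48 schools. Then $B$ has a farsighted stable set that consists of twenty matchings, none of which is stable.
\end{atheorem}

\begin{proof}
Index the switches by $(r,j,h)$, with $r$ taken modulo 3 and $j,h\in\{1,2\}$. The two switches $(r,j,1)$ and $(r,j,2)$ form \emph{box} $(r,j)$. The two boxes $(r,1)$ and $(r,2)$ form \emph{row} $r$.

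For each row $r$ and all $h_1,h_2\in\{1,2\}$, define the matching $\mu[r;h_1,h_2]$ as follows. For $j=1,2$,
\begin{itemize}
\item put $\alpha_{2h_{3-j}}$ on switch $(r,j,h_j)$, and $\sigma_0$ on the other switch of box $(r,j)$;
\item put $\sigma_0$ on both switches of box $(r+j,h_j)$, and $\sigma_1$ on both switches of the other box of row $r+j$.
\end{itemize}
For all $j_0,j_1,j_2\in\{1,2\}$, define the matching $\nu[j_0,j_1,j_2]$ as follows. In each row $r$, with $k=3-j_r$ and $\ell=j_{r+k}$,
\begin{itemize}
\item put $\alpha_{2\ell+1}$ on both switches of box $(r,j_r)$;
\item put $\sigma_0$ on switch $(r,k,\ell)$, and $\sigma_1$ on the other switch of box $(r,k)$.
\end{itemize}
Let $V^0$ be the set of the twelve matchings of the first kind, and $V^1$ the set of the eight matchings of the second kind. All are individually rational and unstable. The unstable switches are in even states in $V^0$ and in odd states in $V^1$. We apply Lemma \ref{L2} to $V^0\cup V^1$.

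(ES) Take any matching $\lambda$. Call a switch \emph{safe} if $\lambda$ contains neither its pair $e_0$ nor its pair $e_2$. If some row $r$ has safe switches $(r,1,h_1)$ and $(r,2,h_2)$, then $\lambda\nblk\mu[r;h_1,h_2]$. Otherwise each row $r$ has a box $(r,j_r)$ with no safe switch. By (S3), $\lambda$ blocks no odd state in these boxes, so $\lambda\nblk\nu[j_0,j_1,j_2]$.

(IS) There are three cases.
\begin{itemize}
\item[Case 1.] Let $\mu=\mu[r;h_1,h_2]$ and $\mu'=\mu[r';h_1',h_2']$ be distinct. If $r'=r$, then $h_j'\neq h_j$ for some $j$. On switch $(r,j,h_j')$, the matching $\mu$ has $\sigma_0$ and $\mu'$ has an even state. If $r'=r+j$ with $j\in\{1,2\}$, then $\mu$ has $\sigma_0$ on all of box $(r',h_j)$, and $\mu'$ has an even state on one switch of that box. Either way, $\mu\blk\mu'$.

\item[Case 2.] Let $\nu=\nu[j_0,j_1,j_2]$ and $\nu'=\nu[j_0',j_1',j_2']$, with $j_r'\neq j_r$. On one switch of box $(r,j_r')$, the matching $\nu$ has $\sigma_1$ and $\nu'$ has an odd state. So $\nu\blk\nu'$.

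\item[Case 3.] Let $\mu=\mu[r;h_1,h_2]$ and $\nu=\nu[j_0,j_1,j_2]$. Put $j=j_r$, $k=3-j$ and $\ell=j_{r+k}$. On switch $(r,j,h_j)$, the matching $\mu$ has $\alpha_{2h_k}$ and $\nu$ has $\alpha_{2\ell+1}$.

If $h_k=\ell$, this switch gives $\mu\blk\nu$. On switch $(r,k,\ell)$, the matching $\nu$ has $\sigma_0$ and $\mu$ has an even state, so $\nu\blk\mu$.

If $h_k\neq\ell$, then $2h_k\equiv 2\ell+2\pmod 4$, and switch $(r,j,h_j)$ gives $\nu\blk\mu$. On box $(r+k,\ell)$, the matching $\mu$ has $\sigma_1$ and $\nu$ has odd states, so $\mu\blk\nu$.\qedhere
\end{itemize}
\end{proof}

\begin{aremark}
Unacceptable partners are not needed. Let every agent accept the partners from other switches and rank them below her own four. The twenty matchings match everybody within her switch, so they acquire no new blocking pair and the proof is unchanged.
\end{aremark}

\begin{aremark}
The proof of Lemma \ref{L1} also works if only individuals and pairs may move, and if the members of a coalition need only gain weakly, with one gaining strictly. Theorem \ref{T1} therefore holds under these variants. Since one-seat schools have substitutable preferences, the many-to-one version of the characterization in Mauleon, Vannetelbosch and Vergote (2011) fails as well.
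\end{aremark}

\section{Which Matchings Are Farsightedly Stable?}\label{S4}

In Theorem \ref{T1}, an unstable matching of one switch is sustained with the help of agents who have nothing to do with it. Which matchings of an arbitrary problem can be sustained in this way? The answer uses a condition on that problem alone.

\begin{adefinition}\label{D3}
A set $Y$ of individually rational matchings is deterrent if, for every $\mu\in Y$ and every matching $\lambda$ with $\lambda\blk\mu$, there is $\nu\in Y$ such that $\mu\blk\nu$ and $\lambda\nblk\nu$. We then say that $\nu$ deters $\lambda$ at $\mu$.
\end{adefinition}

The matching $\nu$ is blocked by a pair of $\mu$ that is missing from $\lambda$. One member of this pair takes part in the deviation from $\mu$ to $\lambda$, and she is strictly worse off in $\nu$ than in $\mu$. The condition is thus a relative of Chwe's (1994) consistency, with the added requirement that the threat $\nu$ be out of reach before the deviation.

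Any set of stable matchings is deterrent, and so is $\{\alpha_0,\alpha_1,\alpha_2,\alpha_3\}$ in the switch. A union of deterrent sets is deterrent. Hence every problem $P$ has a \emph{largest deterrent set} $D(P)$, which contains the core. It is obtained from the set of individually rational matchings by repeatedly deleting a matching at which some blocking matching is not deterred by a remaining one.

\begin{atheorem}\label{T2}
Let $P$ be a matching problem.
\begin{itemize}
\item[(\textbf{i})] If $Q$ is any problem, possibly empty, and $V$ is a farsighted stable set of $P\oplus Q$, then $\{\mu_P\mid\mu\in V\}$ is deterrent in $P$.
\item[(\textbf{ii})] If $Y$ is deterrent in $P$ and contains a stable matching, and if $K\geq 6\lceil\log_2(\#Y+1)\rceil+1$, then $P\oplus B^K$ has a farsighted stable set $V$ with $\{\mu_P\mid\mu\in V\}=Y$.
\end{itemize}
\end{atheorem}

\begin{proof}
(i) Let $\mu\in V$, and let $\lambda$ be a matching of $P$ with $\lambda\blk\mu_P$. By (ES), some $\nu\in V$ is not blocked by $\lambda\cup\mu_Q$. Thus $\lambda\nblk\nu_P$ and $\mu_Q\nblk\nu_Q$. The first relation shows that $\nu\neq\mu$, so $\mu\blk\nu$ by (IS). The second then gives $\mu_P\blk\nu_P$.

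(ii) Let $d=2\lceil\log_2(\#Y+1)\rceil$. We may assume $K=3d+1$, since a fixed stable matching on any further copies of $B$ affects neither (IS) nor (ES).

\emph{Step 1. Copies of $B$ store binary digits.} Let $\tau^0$ be the matching of $B$ with $\sigma_1$ on every switch, and $\tau^1$ the one with $\sigma_0$ on every switch. Both are stable. By (S2) and the proof of Theorem \ref{T1}, for $b\in\{0,1\}$, every matching in $V^b\cup\{\tau^b\}$ blocks every matching in $V^{1-b}$.

A \emph{subcube} $C\subseteq\{0,1\}^K$ is obtained by fixing some coordinates and leaving the others free. For $x\in C$, let $W(C,x)$ be the set of matchings of $B^K$ whose $m$th component lies in $V^{x_m}$ if coordinate $m$ is fixed, and equals $\tau^{x_m}$ if it is free. These sets have three properties.
\begin{itemize}
\item[(W1)] Distinct members of $W(C,x)$ block each other. Indeed, on some fixed coordinate they are distinct members of $V^0\cup V^1$.
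\item[(W2)] If $x\notin C'$, every member of $W(C,x)$ blocks every member of $W(C',x')$. Indeed, $x_m\neq x_m'$ for some coordinate $m$ that is fixed in $C'$.
\item[(W3)] For every matching $\lambda$ of $B^K$ there is a point $y$ such that, whenever $x,y\in C$, some member of $W(C,x)$ is not blocked by $\lambda$. Indeed, choose on each copy $m$ a member of $V^0\cup V^1$ that $\lambda$ does not block, and let $V^{y_m}$ be the set containing it. Use these members on the fixed coordinates.
\end{itemize}

\emph{Step 2. A sufficient condition.} Consider a family of triples $(\nu,C,x)$, where $\nu\in Y$, $C$ is a subcube and $x\in C$. We call $x$ the marked point of the triple. Suppose that
\begin{itemize}
\item[(a)] if $(\nu,C,x)$ and $(\nu',C',x')$ are distinct triples and $x\in C'$, then $\nu\blk\nu'$;
\item[(b)] for every point $y$ and every matching $\lambda$ of $P$, some triple $(\nu,C,x)$ has $y\in C$ and $\lambda\nblk\nu$.
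\end{itemize}
Let $V$ consist of all $\nu\cup\omega$ such that $(\nu,C,x)$ is a triple and $\omega\in W(C,x)$. Then (IS) follows from (W1), (W2) and (a), and (ES) follows from (W3) and (b). It remains to find such a family in which every $\nu\in Y$ appears.

\emph{Step 3. The triples.} Let $*$ be a new symbol. Since $\binom{d}{d/2}\geq 2^{d/2}\geq\#Y+1$, we can give the elements $\mu$ of $Y\cup\{*\}$ distinct codes $c(\mu)\subseteq\{1,\ldots,d\}$ of size $d/2$. Codes are nonempty, and none contains another. Write a point of $\{0,1\}^K$ as $(R_0,R_1,R_2,z)$, where $R_k\subseteq\{1,\ldots,d\}$, the index $k$ is taken modulo 3, and $z\in\{0,1\}$.

For every $k$, every $\nu\in Y$, and every $\mu$ that is either $*$ or a member of $Y$ with $\mu\blk\nu$, the \emph{main triple} with label $(k,\mu,\nu)$ is $(\nu,C,x)$, where
\[
\begin{split}
C&:\quad z=0,\quad R_k=c(\mu),\quad R_{k+1}\subseteq c(\nu),\quad R_{k+2}\text{ arbitrary},\\
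x&:\quad z=0,\quad R_k=c(\mu),\quad R_{k+1}=c(\nu),\quad R_{k+2}=\emptyset .
\end{split}
\]
Let $\sigma\in Y$ be stable. For every $R=(R_0,R_1,R_2)$ we add a \emph{filler} $(\sigma,C_R,(R,1))$. Here $C_R=\{(R,1)\}$ if $(R,0)$ is the marked point of a main triple, and $C_R=\{(R,0),(R,1)\}$ otherwise.

The marked point of a filler lies in the subcube of no other triple. Now let $x$ be the marked point of the main triple $(k,\mu,\nu)$. It lies in the subcube of no filler. If it lies in the subcube of $(k',\mu',\nu')$, then its entry $R_{k'}$ is nonempty, so $k'\in\{k,k+1\}$. For $k'=k$, membership means $\mu'=\mu$ and $\nu'=\nu$. For $k'=k+1$, it means $\mu'=\nu$. So, apart from its own subcube, $x$ lies exactly in the subcubes of the triples $(k+1,\nu,\nu')$ with $\nu'\in Y$ and $\nu\blk\nu'$. This proves (a).

It also proves (b) at the point $x$. Indeed, either $\lambda\nblk\nu$, or some $\nu'\in Y$ deters $\lambda$ at $\nu$. Every point that is not the marked point of a main triple lies in the subcube of a filler, and $\sigma$ is never blocked. So (b) holds everywhere. Finally, each $\nu\in Y$ appears in the triple $(0,*,\nu)$.
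\end{proof}

A problem with $n$ agents has at most $n^n$ matchings. Taking $Y=D(P)$ gives the characterization.

\begin{acorollary}\label{C1}
A matching $\mu$ of $P$ is the restriction of a farsightedly stable matching of $P\oplus Q$ for some problem $Q$ if and only if $\mu\in D(P)$. For each $n$ there is one problem $Q$ with $O(n\log n)$ agents such that, for every $P$ with $n$ agents, a single farsighted stable set of $P\oplus Q$ restricts to all of $D(P)$.
\end{acorollary}

\begin{aremark}
Part (i) shows that the characterization by singletons does hold whenever $D(P)$ is the core. This is the case, for instance, if all schools accept all students and rank them in the same order.\footnote{Compare the result of Diamantoudi and Xue (2003) under the top-coalition property.} Disregard students who accept no school. The best student $i$ and her favorite school $s$ rank each other first. Suppose that $\mu\in D(P)$ lacks $(i,s)$, and obtain $\lambda$ from $\mu$ by forming this pair. Any $\nu$ with $\lambda\nblk\nu$ contains $(i,s)$. The pairs of $\mu\setminus\lambda$ involve $i$ or $s$, so they do not block $\nu$, and $\lambda$ is not deterred. Hence all members of $D(P)$ contain $(i,s)$. Remove this pair and repeat.
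\end{aremark}

\section{Two Consequences}\label{S5}

\subsection{Arbitrary Matches}

In a stable matching, any group of matched pairs is stable among themselves. Farsighted stability imposes nothing on such a group beyond individual rationality.

\begin{atheorem}\label{T3}
Let $P$ have $n$ students and $n$ schools, and let $\mu$ be an individually rational matching in which everybody is matched. One can add $8n+O(\log n)$ agents, without changing how the original agents rank one another and being unmatched, so that some farsightedly stable matching of the larger problem contains $\mu$.
\end{atheorem}

Appendix \ref{AP1} contains the proof. Take $n\geq2$, let all original partners be acceptable, and let $\mu$ give everybody her last choice among them. Every other pair of original agents then blocks $\mu$, and rematching these agents makes all of them better off.

\begin{acorollary}
A farsightedly stable matching may be Pareto dominated, counting the preferences of both sides. It may have $n(n-1)$ blocking pairs in a problem with $10n+O(\log n)$ agents.
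\end{acorollary}

\subsection{Recognizing Farsightedly Stable Matchings}

If farsighted stable sets were singletons in the core, a search for blocking pairs would tell whether a matching is farsightedly stable. Theorem \ref{T2} lets us show that the question is in fact intractable.

\begin{atheorem}\label{T4}
Given a one-to-one matching problem and a matching, it is NP-hard to decide whether the matching belongs to some farsighted stable set.
\end{atheorem}

Appendix \ref{AP2} contains the proof.

\section{Farsighted Students and Myopic Schools}\label{S6}

We now turn to the model of Atay, Mauleon and Vannetelbosch (2022), with one seat per school. School $s$ has a priority order $F_s$ over all students. An empty school admits any applicant, and an occupied school admits only an applicant with higher priority than its current student. A student takes a seat only as a member of the moving coalition. She loses her seat only by leaving it, as a member of that coalition, or by being replaced.\footnote{Schools thus never expel a student without replacing her. This follows the description of mechanical enrollment in Atay, Mauleon and Vannetelbosch (2022) and the analysis of their Example 1, although their formal definition does not spell it out.} Along a farsighted improving path, all students in the moving coalition weakly prefer the end matching to the current one, and at least one prefers it strictly. As in their paper, a member of the coalition may keep her current assignment. In this section $\phi$ refers to these paths, and Definition \ref{D2} is otherwise unchanged.

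No path leads from a matching to one that it Pareto dominates for the students. So a matching that is a farsighted stable set on its own, like the TTC matching, is Pareto efficient. Larger sets behave differently.

\begin{aexample}\label{Ex2}
A \emph{district} has students $x_t,y_t$ and schools $o_t,p_t$, with $t$ taken modulo 3. Preferences and priorities are below. The remaining students follow in any order on the priority lists.
\begin{center}
\begin{tabular}{cc}
\multicolumn{2}{c}{Students}\\ \hline
$P_{x_t}$&$P_{y_t}$\\ \hline
$o_t$&$p_t$\\
$p_t$&$p_{t+2}$\\
&$o_{t+2}$
\end{tabular}
\qquad
\begin{tabular}{cc}
\multicolumn{2}{c}{Schools}\\ \hline
$F_{o_t}$&$F_{p_t}$\\ \hline
$x_{t+1}$&$x_{t+2}$\\
$x_t$&$x_t$\\
$x_{t+2}$&$x_{t+1}$
\end{tabular}
\end{center}
The problem consists of two districts, the second marked with primes, one more school $z$, and three students $w_0,w_1,w_2$ who accept only $z$. Students $x_0,x_1,x_2$ have the highest priorities at $z$.
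\end{aexample}

Let
\[
A_t=\{(x_t,o_t),(x_{t+1},p_{t+1}),(y_t,o_{t+2}),(y_{t+1},p_t),(y_{t+2},p_{t+2})\},
\]
and let $\mu^t=A_t\cup A'_{-t}\cup\{(w_t,z)\}$. In $\mu^t$, school $o_{t+1}$ is empty although it is the first choice of $x_{t+1}$. So $\mu^t$ is wasteful, and therefore neither stable nor Pareto efficient.

Student $x_{t+1}$ has a reason to leave that seat empty. She and $x_t$ protect each other, since each is the only student who outranks the other at the other's school. If she moved to $o_{t+1}$, student $x_{t+2}$ could displace her. These alliances form an odd ring, as in the roommate example of Gale and Shapley (1962), and the rings of the two districts turn in opposite directions.

\begin{atheorem}\label{T5}
In the school choice problem of Example \ref{Ex2}, the three wasteful matchings $\mu^0,\mu^1,\mu^2$ form a farsighted stable set.
\end{atheorem}

Appendix \ref{AP3} contains the proof.

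\section{Conclusion}\label{S7}

Farsighted stability does not reduce to the core in two-sided matching. Once unrelated agents may be present, the matchings it sustains are exactly those in the largest deterrent set, and these can be highly unstable and inefficient. With myopic schools, it can sustain a set made up only of wasteful matchings. Arguments from farsightedness to stability or to efficiency therefore need a further assumption, such as a restriction to singleton sets.

We do not know the size of the smallest problem in which the characterization by singletons fails. It also remains open whether the sets constructed here survive the maximality requirements of Dutta and Vohra (2017) and Ray and Vohra (2019).

\appendix
\section{Appendix}

\subsection{Arbitrary Matches}\label{AP1}

The \emph{extended switch} adds to Example \ref{Ex1} a student $f$ and a school $g$, with $P_f=g,b_2$ and $P_g=b_3,f$. School $b_2$ puts $f$ at the top of its list, and student $b_3$ puts $g$ at the end of hers. We add the pair $fg$ to each $\alpha_t$ and $\sigma_t$. This creates no blocking pair, since $f$ has her first choice and $b_3$ ranks $g$ last. Let
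\[
\delta=\{a_0a_3,\ a_2a_1,\ b_1b_0,\ fb_2,\ b_3g\}.
\]
In $\delta$, the agents $a_0$, $a_2$, $b_2$ and $g$ have their first choices. Of the remaining pairs, $b_1a_3$ and $b_3a_1$ are ranked last by the school, $b_1a_1$ is ranked last by the student, and $b_0$ prefers $b_1$ to $b_3$. The pair $b_3a_3$ does block. So it is the only pair blocking $\delta$. Note that $e_3\in\delta$ and $b_3a_3\in\alpha_0$.

\medskip
\noindent\textbf{Proof of Theorem \ref{T3}}

Let $\mu=\{(i_k,s_k)\mid k=1,\ldots,n\}$. For each $k$, take an extended switch in which $i_k$ plays $b_3$ and $s_k$ plays $a_3$. In the list of $b_3$, replace the entry $a_3$ by the whole original list of $i_k$. In the list of $a_3$, replace the entry $b_3$ by the whole original list of $s_k$. This adds $8n$ agents. It preserves both the original rankings and the rankings within each switch.

Let $\hat\mu$ have $\alpha_0$ on every switch, so that $\mu\subseteq\hat\mu$. Let $\sigma$ have $\sigma_0$ on every switch. Let $\alpha_t^k$ and $\delta^k$ have $\alpha_t$ and $\delta$, respectively, on switch $k$, and $\sigma_0$ elsewhere.

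In $\sigma_0$, both $b_3$ and $a_3$ prefer their partners to all original agents. So no pair of agents from different switches blocks $\sigma$, $\alpha_t^k$ or $\delta^k$. Hence $\sigma$ is stable, $\alpha_t^k$ is blocked only by the pair $e_t$ of switch $k$, and $\delta^k$ is blocked only by $(i_k,s_k)$.

We check that these $5n+2$ matchings form a deterrent set.
\begin{itemize}
\item If $\lambda\blk\alpha_t^k$, then $\lambda$ contains $e_t$ and so lacks $e_{t+1}$ in switch $k$. It is deterred by $\alpha_{t+1}^k$.
\item If $\lambda\blk\delta^k$, then $\lambda$ contains $b_3a_3$ and so lacks $e_3$ in switch $k$. It is deterred by $\alpha_3^k$.
\item If $\lambda\blk\hat\mu$, there are two possibilities. If $\lambda$ contains the pair $e_0$ of some switch $k$, it is deterred by $\alpha_1^k$. Otherwise it contains a pair $(i_k,s_l)$ with $l\neq k$. It then lacks $(i_k,s_k)$ and is deterred by $\delta^k$.
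\end{itemize}
Theorem \ref{T2}(ii) now applies with $O(\log n)$ copies of $B$. \hfill\qedsymbol

\subsection{Recognizing Farsightedly Stable Matchings}\label{AP2}

Fortune, Hopcroft and Wyllie (1980) prove that the following problem is NP-complete: given a directed graph and four distinct vertices $u_1,v_1,u_2,v_2$, decide whether there are vertex-disjoint directed paths from $u_1$ to $v_1$ and from $u_2$ to $v_2$. Add two vertices $x,y$ and arcs $v_1\to x\to u_1$ and $v_2\to y\to u_2$, and call the resulting graph $G$. The paths exist if and only if $G$ has two vertex-disjoint directed cycles, one through $x$ and one through $y$.

\medskip
\noindent\textbf{Proof of Theorem \ref{T4}}

\emph{Step 1. The problem $P$.} For each arc $u\to v$ of $G$ not incident with $y$, create a \emph{red node} $r$ and red arcs $u\to r\to v$. For each arc $u\to v$ of $G$ not incident with $x$, create a \emph{blue node} $b$ and blue arcs $u\to b\to v$. We keep the word \emph{vertex} for the vertices of $G$. Each vertex or node $v$ has a student $i_v$ and a school $s_v$. We start from the following \emph{base lists}.
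\begin{itemize}
\item For a vertex $v\neq x$, the agents $i_v$ and $s_v$ list only each other.
\item The vertex $x$ has its own switch, with $i_x=a_0$ and $s_x=a_1$.
\item A red node $v$ has its own extended switch, with $i_v=a_0$ and $s_v=a_1$.
\item A blue node $v$ has its own extended switch with the two sides exchanged, with $s_v=a_0$ and $i_v=a_1$.
\end{itemize}
Let $\sigma$ contain all pairs $(i_v,s_v)$ and equal $\sigma_0$ on every switch. It matches everybody. We extend the lists as follows, in any order where none is specified.
\begin{itemize}
\item For a red arc $u\to v$, school $s_u$ puts $i_v$ above its base list, and $i_v$ puts $s_u$ below her base list. The one exception is $i_x$, who puts such schools between $s_x$ and her last base entry $b_2$.
\item For a blue arc $u\to v$, student $i_u$ puts $s_v$ above her base list, and $s_v$ puts $i_u$ below its base list.
\item Finally, in each of the pairs $\pi=(i_x,s_y)$ and $\pi'=(i_y,s_x)$, each member puts the other immediately after her partner in $\sigma$.
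\end{itemize}
We call the pairs created by red and blue arcs \emph{arc pairs}. Each contains $i_u$ or $s_u$ for exactly one node $u$, which we call its node. Every added pair has a member who prefers her partner in $\sigma$, so $\sigma$ is stable.

Obtain $\hat\mu$ from $\sigma$ by replacing $(i_x,s_x)$ and $(i_y,s_y)$ by $\pi$ and $\pi'$. Four agents move down by one position each, so the two replaced pairs are the only pairs blocking $\hat\mu$.

\emph{Step 2. If $\hat\mu\in D(P)$, the two cycles exist.} Since $\sigma\blk\hat\mu$, there is an individually rational $\nu$ with $\hat\mu\blk\nu$ and $\sigma\nblk\nu$. Call an agent a winner or a loser according as she is strictly better or strictly worse off in $\nu$ than in $\sigma$.

If $k$ is a loser, then $\sigma(k)$ is a winner, because $\sigma\nblk\nu$. Then $\nu(\sigma(k))$ is a loser, because $\sigma$ is stable. The injective map $k\mapsto\nu(\sigma(k))$ therefore permutes the losers on each side. School $s_y$ ranks $i_y$ first, so $i_y$ is not a loser and $\pi'$ does not block $\nu$. Hence $\pi$ blocks $\nu$, and $i_x$ and $s_y$ are losers.

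If $u$ is a vertex or a red node, the only students that $s_u$ prefers to $i_u$ are the $i_v$ with $u\to v$ red. So the orbit of $i_x$ is a red cycle through $x$, along which all schools $s_v$ are winners. If $u$ is a vertex other than $x$ or a blue node, the only schools that $i_u$ prefers to $s_u$ are the $s_v$ with $u\to v$ blue. So the orbit of $s_y$ is a blue cycle through $y$, along which all schools $s_v$ are losers. The two cycles are disjoint and give the required cycles of $G$.

\emph{Step 3. If the two cycles exist, $\hat\mu$ lies in a small deterrent set.} Take the red copy of the cycle through $x$ and the blue copy of the cycle through $y$. Obtain $\rho$ from $\sigma$ by matching the agents $i_v,s_v$ on these cycles through the arc pairs of the cycles. In the switch of each node on the cycles, also replace $b_3b_2$ and $fg$ by $fb_2$ and $b_3g$.

The pair $\pi$ blocks $\rho$. We claim that every other blocking pair is an arc pair whose node is on neither cycle.
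\begin{itemize}
\item Neither $\pi'$ nor any pair $(i_v,s_v)$ blocks $\rho$, since each of them belongs to $\rho$ or has a member who is better off than in $\sigma$.
\item Every pair within a switch contains one of $a_1,a_3,b_0,b_2,g$. In the switch of a node on the cycles, $a_1,a_3,b_2,g$ prefer no member of the switch to their partners, and $b_0$ prefers only $a_2$, who ranks $b_0$ last. In the switch of $x$, the only further candidate is $(i_x,b_2)$, and $i_x$ prefers her partner in $\rho$. All other switches carry $\sigma_0$.
\item The pair of a red arc $u\to v$ can block $\rho$ only if $i_v$ is worse off than in $\sigma$. Then $v$ is on the red cycle and $u$ is not its predecessor there. Since a node has one incoming and one outgoing arc, $u$ is a node off the cycles. Blue arcs are symmetric.
\end{itemize}

If $v$ is a node or $v=x$, obtain $\alpha_t^v$ from $\sigma$ by putting $\alpha_t$ on the switch of $v$. The only pair blocking $\alpha_t^v$ is the pair $e_t$ of that switch, with one exception. In $\alpha_0^x$, student $i_x$ has $b_2$, so the arc pairs $(i_x,s_u)$ with $u\to x$ red block as well.

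Let $Y$ consist of $\sigma$, $\hat\mu$, $\rho$ and all the $\alpha_t^v$. We use the following observation.
\begin{itemize}
\item[($\dagger$)] If $\lambda$ contains an arc pair with node $u$, it lacks $(i_u,s_u)$. So $\alpha_0^u$ deters $\lambda$ at every matching that contains $(i_u,s_u)$.
\end{itemize}
At $\alpha_t^v$, a matching that contains $e_t$ is deterred by $\alpha_{t+1}^v$, and the additional pairs blocking $\alpha_0^x$ are covered by ($\dagger$).

At $\rho$, a matching that contains a blocking arc pair is covered by ($\dagger$). A matching that contains $\pi$ is deterred by $\alpha_0^x$. Indeed, the pair of $\rho$ containing $i_x$ blocks $\alpha_0^x$, and all pairs blocking $\alpha_0^x$ contain $i_x$ and differ from $\pi$.

At $\hat\mu$, a blocking matching $\lambda$ contains $(i_x,s_x)$ or $(i_y,s_y)$, so it lacks $\pi$. If it contains an arc pair, ($\dagger$) applies. Otherwise $\lambda\nblk\rho$, and $\rho$ deters it because $\pi\in\hat\mu$. Thus $Y$ is deterrent.

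\emph{Step 4. From deterrent sets to farsighted stable sets.} If $P$ has $N$ switches, the set $Y$ of Step 3 has $4N+3$ members. So we can fix $d$, $K=3d+1$ and the codes $c(*)$ and $c(\hat\mu)$ in the proof of Theorem \ref{T2}(ii) without knowing whether the cycles exist. These determine the subcube $C$ and the marked point $\bar x$ of the main triple $(0,*,\hat\mu)$. Choose any $\omega\in W(C,\bar x)$. The problem $P\oplus B^K$ and the matching $\hat\mu\cup\omega$ are computed from $G$ in polynomial time.

If the cycles exist, $\hat\mu\cup\omega$ belongs to the farsighted stable set constructed in the proof of Theorem \ref{T2}(ii). If $\hat\mu\cup\omega$ belongs to any farsighted stable set, then $\hat\mu\in D(P)$ by Theorem \ref{T2}(i), and the cycles exist by Step 2. \hfill\qedsymbol

\subsection{Farsighted Students and Myopic Schools}\label{AP3}

\noindent\textbf{Proof of Theorem \ref{T5}}

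Let $H_t=\{(x_t,o_t),(x_{t+1},p_{t+1})\}$, and define $H_t'$ likewise in the second district. Say that $\lambda$ \emph{locks out} $\mu^t$ if $H_{t+1}\subseteq\lambda$ or $H'_{1-t}\subseteq\lambda$. In that case the two students concerned strictly prefer their seats to $\mu^t$, and each can be displaced only by the other. On a path to $\mu^t$, neither can be the first to move. So $\mu^t\notin\phi(\lambda)$.

(Internal stability) The matching $\mu^t$ contains $H_t$ and $H'_{-t}$, so it locks out $\mu^{t-1}$ and $\mu^{t+1}$.

(External stability) \emph{Step 1.} Suppose that $\lambda$ does not lock out $\mu^t$, and that some student $j$ who has a seat in $\mu^t$ strictly prefers it to $\lambda(j)$. We show that $\mu^t\in\phi(\lambda)$.

Call a student \emph{stubborn} if she holds a seat that she strictly prefers to her assignment in $\mu^t$. First, all other students leave their seats. We then remove the stubborn students one at a time. Each time, an unassigned student with higher priority takes the seat and leaves it again.

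In the first district, $x_t$ is not stubborn, and no stubborn student sits at $o_t$. Student $x_t$ removes every stubborn $y$-student of the district, a stubborn $w$-student at $z$, and $x_{t+2}$ if she is at $o_{t+2}$. The only stubborn students who may remain in the district are $x_{t+1}$ at $o_{t+1}$ and $x_{t+2}$ at $p_{t+2}$. They are not both there, since $H_{t+1}\nsubseteq\lambda$. If one of them is, the other is by now unassigned, has the highest priority at that school, and finds it unacceptable. She removes the first. The second district is treated in the same way. We reach the empty matching, and from there $\mu^t$ is formed in one step.

Every mover weakly prefers $\mu^t$ to her current position, and she strictly prefers it to any seat that she takes temporarily. Student $j$ is always at $\lambda(j)$, unassigned, or in a temporary seat, so she strictly prefers $\mu^t$ at every step. Including $j$ in every coalition and deleting any repetitions gives a farsighted improving path.

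\emph{Step 2.} Take any $\lambda\notin\{\mu^0,\mu^1,\mu^2\}$. It contains at most one of the sets $H_t$ and at most one of the sets $H'_t$, so it locks out at most two of the three matchings. If it locks out at most one, then some $\mu^t$ that is not locked out has $\lambda(w_t)\neq z$, and Step 1 applies with $j=w_t$.

Otherwise $\lambda$ contains one such set in each district, and exactly one matching $\mu^t$ is not locked out. By Step 1, we may assume that every student with a seat in $\mu^t$ is at least as well off in $\lambda$. Then $\lambda(x_t)=o_t$ and $\lambda(y_{t+2})=p_{t+2}$, which excludes $H_{t+2}$ and $H_{t+1}$. So $H_t\subseteq\lambda$. This forces $\lambda(y_{t+1})=p_t$, and then $\lambda(y_t)=o_{t+2}$. The same holds in the second district, and $\lambda(w_t)=z$. Hence $\mu^t\subset\lambda$.

The remaining pairs of $\lambda$ place students who are unassigned in $\mu^t$ at $o_{t+1}$ or $o'_{1-t}$, which they find unacceptable. These students leave, and $\mu^t$ is reached in one step. \hfill\qedsymbol

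\section*{References}

\begin{description}
\item[Abdulkadiro\u{g}lu, A., and T. S\"onmez (2003),] ``School choice: A mechanism design approach'', \textit{American Economic Review} 93, 729-747.

\item[Atay, A., S. Funck, A. Mauleon, and V. Vannetelbosch (2025),] ``Matching markets with farsighted couples'', \textit{Social Choice and Welfare} 64, 465-481.

\item[Atay, A., A. Mauleon, and V. Vannetelbosch (2022),] ``School choice with farsighted students'', arXiv:2212.07108.

\item[Chwe, M.S.-Y. (1994),] ``Farsighted coalitional stability'', \textit{Journal of Economic Theory} 63, 299-325.

\item[Diamantoudi, E., and L. Xue (2003),] ``Farsighted stability in hedonic games'', \textit{Social Choice and Welfare} 21, 39-61.

\item[Dutta, B., and R. Vohra (2017),] ``Rational expectations and farsighted stability'', \textit{Theoretical Economics} 12, 1191-1227.

\item[Ehlers, L. (2007),] ``Von Neumann-Morgenstern stable sets in matching problems'', \textit{Journal of Economic Theory} 134, 537-547.

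\item[Fortune, S., J. Hopcroft, and J. Wyllie (1980),] ``The directed subgraph homeomorphism problem'', \textit{Theoretical Computer Science} 10, 111-121.

\item[Gale, D., and L.S. Shapley (1962),] ``College admissions and the stability of marriage'', \textit{American Mathematical Monthly} 69, 9-15.

\item[Harsanyi, J.C. (1974),] ``An equilibrium-point interpretation of stable sets and a proposed alternative definition'', \textit{Management Science} 20, 1472-1495.

\item[Herings, P.J.J., A. Mauleon, and V. Vannetelbosch (2020),] ``Matching with myopic and farsighted players'', \textit{Journal of Economic Theory} 190, 105125.

\item[Kimya, M. (2022),] ``Farsighted objections and maximality in one-to-one matching problems'', \textit{Journal of Economic Theory} 204, 105499.

\item[Klaus, B., F. Klijn, and M. Walzl (2011),] ``Farsighted stability for roommate markets'', \textit{Journal of Public Economic Theory} 13, 921-933.

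\item[Knuth, D.E. (1976),] \textit{Mariages stables}, Les Presses de l'Universit\'e de Montr\'eal, Montr\'eal.

\item[Mauleon, A., V. Vannetelbosch, and W. Vergote (2011),] ``Von Neumann-Morgenstern farsightedly stable sets in two-sided matching'', \textit{Theoretical Economics} 6, 499-521.

\item[Ray, D., and R. Vohra (2015),] ``The farsighted stable set'', \textit{Econometrica} 83, 977-1011.

\item[Ray, D., and R. Vohra (2019),] ``Maximality in the farsighted stable set'', \textit{Econometrica} 87, 1763-1779.

\item[Tamura, A. (1993),] ``Transformation from arbitrary matchings to stable matchings'', \textit{Journal of Combinatorial Theory, Series A} 62, 310-323.
\end{description}

\end{document}
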